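\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\OO}{\mathbb O}
\newcommand{\cO}{\mathcal O}
\newcommand{\CC}{\mathcal C}
\newcommand{\NN}{\mathcal N}
\newcommand{\UU}{\mathcal U}
\newcommand{\VV}{\mathcal V}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\ps}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Best Dirichlet constants]{Best Dirichlet constants for quaternions, octonions and spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the best constant in Dirichlet's theorem on uniform approximation for the Hurwitz quaternions, which answers a question of Dodson and Everitt, and for the integral octonions. The two constants are $(1+1/\sqrt5)/\sqrt2$ and $1$. We also show that, for $n\leq4$, the best constant in the Dirichlet theorem of Kleinbock and Merrill for rational points on the sphere $S^n$ is $1+1/\sqrt{n+1}$. In each case the constant is optimal for almost every point. All these results come from one extremal problem about pairs of isotropic vectors in a Lorentzian space.
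\end{abstract}

\maketitle

\section{Introduction}

We first recall what is known about the constant in Dirichlet's theorem beyond the real numbers. In 1907, H. Minkowski \cite{Mi} found the best constants in the theorem on two linear forms over the Gaussian integers and over the Eisenstein integers. They are $(1+\sqrt3)/\sqrt6$ and $1$. Other proofs and a few other imaginary quadratic rings were treated later, see the account of K. Rogers \cite{Ro}. In 2021, N. Chevallier \cite{Ch} obtained the Gaussian constant from a description of consecutive minimal vectors, and proved that it is optimal in Dirichlet's theorem for almost all complex numbers. In 2026, R. Pfitscher, A. Rao, S. Yu and H. Zhang \cite{PRYZ} proved zero-one laws for uniform approximation over these two rings.

For the Hurwitz quaternions, the best constant for \emph{asymptotic} approximation is $\sqrt{2/5}$, by the works of A. Speiser \cite{Sp} in 1932 and of A. L. Schmidt \cite{Sc} in 1969. For \emph{uniform} approximation, M. Dodson and B. Everitt \cite[Section 4.2]{DE} deduced the constant $4/\pi=1.273\dots$ from the convex body theorem in 2014, and left open whether it is best possible. We know of no sharp result for the octonions.

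A related problem concerns the rational points of the unit sphere $S^n\subset\R^{n+1}$. In 2015, D. Kleinbock and K. Merrill \cite{KM} proved that there is a constant $C$ such that every point of $S^n$ is, for every $N>1$, within $C/\sqrt{qN}$ of a rational point of $S^n$ with denominator $q\leq N$. Explicit values of $C$ were given by N. Moshchevitin \cite{Mos} and improved by \'E. Gaudron \cite{Gau}, whose constant for $S^2$ is about $6.73$.
\smallskip

In this paper we find the best constants for the quaternions, the octonions and the spheres of dimension at most four. Let $A$ be the algebra $\HH$ of quaternions or the algebra $\OO$ of octonions. Let $\cO\subset A$ be the ring of Hurwitz integers or Coxeter's ring of integral octonions (see \cite{CSm}). Set
\[
C_{\HH}=\frac1{\sqrt2}\Big(1+\frac1{\sqrt5}\Big)=1.02333\dots,\qquad C_{\OO}=1.
\]

\begin{theorem}[Quaternions and octonions]\label{thm:dirichlet}
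For every $\theta\in A$ and every real number $R>1$, there exist $p,q\in\cO$ such that
\[
0<|q|<R\quad\text{and}\quad |q\theta-p|\leq \frac{C_A}{R}.
\]
For almost all $\theta\in A$ and all $C'<C_A$, there are arbitrarily large $R$ for which the system $0<|q|<R$, $|q\theta-p|<C'/R$ has no solution in $\cO^2$.
\end{theorem}

We also obtain the exact quaternionic analogue of Minkowski's result.

\begin{theorem}[Two linear forms]\label{thm:forms}
Let $\ell_i(p,q)=p\alpha_i+q\beta_i$, $i=1,2$, with $\alpha_i,\beta_i\in\HH$. Suppose that the determinant of $(\ell_1,\ell_2)$, as an endomorphism of $\R^8$, has modulus $D^4$ with $D>0$. If $r_1,r_2>0$ and $r_1r_2>C_{\HH}D$, then there is a nonzero $(p,q)\in\cO^2$ with $|\ell_1(p,q)|<r_1$ and $|\ell_2(p,q)|<r_2$. The constant $C_{\HH}$ is best possible.
\end{theorem}

Equivalently, among the lattices of $\HH^2$ that are left $\cO$-modules, the densest packing of a product of two four dimensional balls has density $\pi^4C_{\HH}^4/256=0.41728\dots$. A lattice packing with this very density, a rotated copy of $E_8$, was recently found by N. Gargava \cite{Gar} as a counterexample to the product formula for packing densities. The new point in Theorem \ref{thm:forms} is the upper bound.

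\begin{theorem}[Spheres]\label{thm:spheres}
Let $1\leq n\leq4$ and $C=1+1/\sqrt{n+1}$. For every $\theta\in S^n$ and every integer $N\geq1$, there exist $p\in\Z^{n+1}$ and $q\in\Z$ such that
\[
1\leq q\leq N,\qquad \frac pq\in S^n,\qquad \Big|\theta-\frac pq\Big|<\frac{C}{\sqrt{qN}},
\]
where $|\cdot|$ is the Euclidean norm. For almost all $\theta\in S^n$ and all $C'<C$, there are arbitrarily large $N$ for which this system, with $C'$ in place of $C$, has no solution.
\end{theorem}

The three theorems are consequences of a single statement. Let $n\in\{1,2,3,4,8\}$ and let $L\subset\R^n$ be the lattice
\[
L=\tfrac1{\sqrt2}\Big\{y\in\Z^n:\sum y_j\text{ is even}\Big\}\ \text{ if } n\leq4,\qquad L=\tfrac1{\sqrt2}E_8\ \text{ if } n=8.
\]
For $n=2,4,8$, it is isometric to the Gaussian integers, the Hurwitz integers and the integral octonions. On $E=\R\times\R^n\times\R$ consider the form of signature $(1,n+1)$
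\[
[(a,x,b),(a',x',b')]=ab'+a'b-2\ps x{x'},
\]
the positive isotropic cone and its integral points
\[
\CC=\{(a,x,b)\neq0:\ a,b\geq0,\ ab=|x|^2\},\qquad \NN=\CC\cap(\Z\times L\times\Z).
\]
This model is classical. See \cite{FKN} for its link with the normed division algebras, and \cite{KM,CK} for its use on spheres. A pair $(P,Q)$ of non-proportional vectors of $\CC$ is \emph{admissible} if
\[
\max([P,X],[Q,X])\geq1\quad\text{for all }X\in\NN.
\]
This is the analogue of a cylinder with no nonzero lattice point in its interior. The \emph{determinant} of the pair is $[P,Q]$.

\begin{theorem}[Critical determinant]\label{thm:critical}
The least determinant of an admissible pair is
\[
\Delta=2\Big(1+\frac1{\sqrt{n+1}}\Big)^{-2}\ \text{ if } n\leq4,\qquad \Delta=1\ \text{ if } n=8.
\]
For $n\leq4$, the minimizing pair is unique up to the isometries of $E$ that preserve $\CC$ and $\Z\times L\times\Z$.
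\end{theorem}

The proof uses the two sets of \emph{contact vectors} of an admissible pair,
\begin{align*}
\UU&=\{u\in\NN:[P,u]=1,\ [Q,u]<1\},\\
\VV&=\{v\in\NN:[Q,v]=1,\ [P,v]<1\}.
\end{align*}
The \emph{index} of $u\in\UU$ and $v\in\VV$ is the integer $[u,v]$.

\begin{theorem}\label{thm:index}
The index of two contact vectors $u\in\UU$ and $v\in\VV$ is $1$ or $2$.
\end{theorem}

For $n=2$, the integer $[u,v]$ is the index of the sublattice spanned by two vectors of a Gaussian lattice, and Theorem \ref{thm:index} is essentially \cite[Theorem 1]{Ch}. In that paper the determinant is then minimized for each index separately. Index one is the harder case, and it rests on a computer-assisted description of all the admissible configurations.

We do not need such a description. A variation argument, in the spirit of Vorono\"i's eutaxy condition \cite{Vo}, shows that for a minimizing pair some weighted mean of the indices $[u,v]$ is at least $1/[P,Q]$. So a minimizing pair of determinant less than $1$ has contact vectors of index two. For index two, an elementary inequality gives the sharp bound. No computer is used.
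\smallskip

Section \ref{sec:prelim} collects the facts we need about $L$ and about admissible pairs. Theorem \ref{thm:index} is proved in Section \ref{sec:index} and the case of index two is treated in Section \ref{sec:two}. We then prove Theorem \ref{thm:critical} in Section \ref{sec:critical}, and the first three theorems in Section \ref{sec:dirichlet}. A few questions follow. An appendix relates $\NN$ to pairs of integral quaternions and octonions.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notations}
\begin{itemize}
\item $\nu=\sqrt{n+1}$ and $\one=(1,\dots,1)\in\R^{n+1}$.
\item $\omega=(1,0,0)$ and, for $z\in\R^n$, $P_z=(|z|^2,z,1)$. Each vector of $\CC$ is a positive multiple of $\omega$ or of some $P_z$, and
\[
[P_z,P_{z'}]=|z-z'|^2,\qquad [P_z,\omega]=1.
\]
Thus $[X,X']\geq0$ on $\CC\times\CC$, with equality only for proportional vectors.
\item $M=\Z\times L\times\Z$. A vector of $\NN$ is \emph{primitive} if it is primitive in $M$.
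\item $\Gamma$ is the group of linear isometries of $E$ that preserve $M$ and $\CC$.
\item For $z\in\R^n$, $\tau_z(a,x,b)=(a+2\ps xz+b|z|^2,\,x+bz,\,b)$. This isometry fixes $\omega$ and sends $P_{z'}$ to $P_{z'+z}$. It belongs to $\Gamma$ when $z\in L$.
\item A \emph{root} is a vector of $L$ of length $1$.
\item $H_{P,Q}(X)=\max([P,X],[Q,X])$, and $\|\cdot\|$ is a fixed norm on $E$.
\end{itemize}

\subsection{The lattices $L$}
We use three standard properties of the lattices $D_n$, $n\leq4$, and $E_8$, see \cite[Chapters 4 and 21]{CS}. In our normalization they read as follows.
\begin{enumerate}
\item[(L1)] For all $g,h\in L$, $|g|^2$ and $2\ps gh$ are integers. Hence $[\cdot,\cdot]$ is integral on $M$.
\item[(L2)] Every $z\in\R^n$ is at distance at most $1/\sqrt2$ from $L$. When the distance is $1/\sqrt2$ (a \emph{deep hole}), there is an orthonormal basis $e_1,\dots,e_n$ such that all the points $z\pm e_j/\sqrt2$ are in $L$. The deep holes are all equivalent under the affine isometries of $L$.
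\item[(L3)] If $n\geq2$ and $2\ps yh\leq1$ for all roots $h$, then $|y|^2\leq1/2$.
\end{enumerate}
The last one follows from (L2), because the Vorono\"i cell of a root lattice is cut out by the roots.

\begin{lemma}\label{lem:transitive}
Every primitive vector of $\NN$ is in the orbit $\Gamma\omega$.
\end{lemma}

\begin{proof}
Let $(a,x,b)\in\NN$ be primitive. If $b=0$, it is $\omega$. If $b>0$, by (L2) we can apply some $\tau_g$, $g\in L$, to get $|x/b|^2\leq1/2$, and then $a\leq b/2$. The map $(a,x,b)\mapsto(b,x,a)$ is in $\Gamma$, so we conclude by induction on $b$.
\end{proof}

\subsection{Admissible pairs}
If $P,Q\in\CC$ are not proportional, $H_{P,Q}$ is positive on $\CC$. By compactness there is a $\kappa>0$ such that
\begin{equation}\label{eq:proper}
\|X\|\leq\kappa H_{P,Q}(X)\quad\text{for all }X\in\CC.
\end{equation}
Hence each subset of $\NN$ on which $H_{P,Q}$ is bounded is finite. It also follows that, for each $t>1$,
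\begin{equation}\label{eq:stable}
tH_{P',Q'}\geq H_{P,Q}\ \text{ on }\CC\ \text{ for all $(P',Q')$ close enough to $(P,Q)$.}
\end{equation}

Let $\Delta$ be the infimum of the determinants of the admissible pairs. The pair $(P_0,\omega)$ is admissible, since $H_{P_0,\omega}(a,x,b)=\max(a,b)$. Therefore $\Delta\leq1$. An admissible pair of determinant $\Delta$ is called \emph{critical}.

\begin{lemma}\label{lem:existence}
There exists a critical pair.
\end{lemma}

\begin{proof}
Let $(P,Q)$ be admissible and let $T=P+Q=(a,x,b)$. By \eqref{eq:proper}, $[T,\cdot]$ has a minimum on $\NN$. This minimum is at least $1$ and is reached at a primitive vector. Applying an element of $\Gamma$, we may assume that this vector is $\omega$ and, by (L2), that $|x|^2\leq b^2/2$. Then $a=[T,P_0]\geq[T,\omega]=b\geq1$, and
\[
[P,Q]=ab-|x|^2\geq ab/2\geq1/2.
\]
In particular $a,b\leq2[P,Q]$. The first and last coordinates of $P$ and $Q$ are nonnegative, so they too are at most $2[P,Q]$. Hence a minimizing sequence of pairs can be taken bounded. Any of its limit points has determinant $\Delta\geq1/2$ and is admissible.
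\end{proof}

\subsection{Spherical coordinates and an example}\label{subsec:sphere}
Let $n\leq4$. With $X=(a,y/\sqrt2,b)$ associate $(q;p)=(q;p_0,\dots,p_n)$ defined by
\[
q=a+b-y_1,\quad p_0=a-y_1,\quad p_1=y_1-b,\quad p_j=y_j\ \ (j\geq2).
\]
The map $(a,y,b)\mapsto(q;p)$ is an automorphism of $\Z^{n+2}$, and $q^2-|p|^2=2ab-|y|^2=[X,X]$. For integral vectors, $\sum y_j\equiv q+\sum p_j \pmod 2$, and this is even when $q^2=|p|^2$. So in these coordinates
\[
[(q;p),(q';p')]=qq'-\ps p{p'},\qquad \NN=\{(q;p)\in\Z^{n+2}:q=|p|>0\}.
\]

\begin{lemma}\label{lem:example}
For $n\leq4$, the vectors $P^{\pm}=\frac1{\nu+1}(\nu;\pm\one)$ form an admissible pair of determinant $2\nu^2/(\nu+1)^2<1$.
\end{lemma}

\begin{proof}
For $X=(q;p)\in\NN$ we have $H_{P^+,P^-}(X)=(\nu q+|\sum p_j|)/(\nu+1)$. This is at least $1$ if $q\geq2$. If $q=1$, then $\sum p_j=\pm1$ and it equals $1$. The determinant is less than $1$ because $\nu\leq\sqrt5<1+\sqrt2$.
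\end{proof}

\section{Proof of Theorem \ref{thm:index}, index of two contact vectors}\label{sec:index}

\subsection{Coordinates adapted to $u$ and $v$}\label{subsec:coordinates}
Let $(P,Q)$ be admissible, let $u\in\UU$ and $v\in\VV$, and set $k=[u,v]$. The vectors $u$ and $v$ are not proportional, so $k\geq1$. They are primitive by admissibility. By Lemma \ref{lem:transitive} we may assume that $v=\omega$, and then $u=kP_z$ for some $z\in\R^n$. For $X=(a,x,b)$, set $\pi(X)=\sqrt k\,(x-bz)$. We have
\begin{equation}\label{eq:frame}
k[X,X']=[X,u][X',v]+[X',u][X,v]-2\ps{\pi(X)}{\pi(X')}.
\end{equation}
Indeed, this is the definition of the form when $z=0$, and $\tau_{-z}$ reduces the general case to that one. In particular $|\pi(X)|^2=[X,u][X,v]$ on $\CC$. The vectors
\[
w_1=\pi(P),\qquad w_2=\pi(Q)
\]
play the role of the parameters $w_1,w_2$ of \cite{Ch}. They satisfy $|w_1|^2=[P,v]<1$ and $|w_2|^2=[Q,u]<1$. For $g\in L$, we have $P_g\in\NN$, and we set
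\[
\pi_g=\pi(P_g)=\sqrt k\,(g-z),\qquad m_g=|\pi_g|^2=[P_g,u]\in\Z.
\]
By \eqref{eq:frame},
\begin{equation}\label{eq:det}
k[P,Q]=1+|w_1|^2|w_2|^2-2\ps{w_1}{w_2},
\end{equation}
and the condition $H_{P,Q}(P_g)\geq1$ becomes
\begin{equation}\label{eq:alt}
1+m_g|w_1|^2-2\ps{w_1}{\pi_g}\geq k\quad\text{or}\quad m_g+|w_2|^2-2\ps{w_2}{\pi_g}\geq k.
\end{equation}

Let $m=\min_{g\in L}m_g$. By (L2), $m\leq k/2$. If $k\geq2$, then $z\notin L$ because $u$ is primitive. Hence
\begin{equation}\label{eq:m}
1\leq m\leq k/2\quad\text{when }k\geq2.
\end{equation}

\subsection{A lemma about roots}

\begin{lemma}\label{lem:roots}
Let $n\geq2$, let $m\geq1$ be an integer and let $k=2m+1$. Suppose that $x\in L$ satisfies $|x|^2=mk$ and $2\ps xh\leq k$ for all roots $h$. Then $2\ps xh=k$ for at least two roots $h$.
\end{lemma}

\begin{proof}
By (L1), if $2\ps xh\neq k$ then $2\ps xh\leq2m$. If equality holds for no root, then $y=x/(2m)$ contradicts (L3), since $|y|^2=k/(4m)>1/2$.

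Suppose that equality holds for exactly one root $g$. The vector $x_0=x-\frac k2g$ is orthogonal to $g$ and $|x_0|^2=(4m^2-1)/4$. Set
\[
y=\frac g2+\frac{x_0}{2m-1},\qquad\text{so that}\qquad |y|^2=\frac14+\frac{2m+1}{4(2m-1)}>\frac12.
\]
To contradict (L3), we check that $2\ps yh\leq1$ for each root $h$. By (L1) there are four cases.
\begin{itemize}
\item If $h=\pm g$, then $2\ps yh=\pm1$.
\item If $\ps gh=0$, then $2\ps{x_0}h=2\ps xh$ is an integer whose square is at most $4m^2-1$. So it is at most $2m-1$, and $2\ps yh\leq1$.
\item If $\ps gh=\frac12$, then $2\ps{x_0}h\leq2m-\frac k2=\frac{2m-1}2$, and $2\ps yh\leq\frac12+\frac12$.
\item If $\ps gh=-\frac12$, then $g+h$ is a root of the previous kind, and $2\ps yh=2\ps y{g+h}-1\leq0$.\qedhere
\end{itemize}
\end{proof}

\subsection{End of the proof}
Suppose that $k\geq3$.

If $m=k/2$, then $z$ is a deep hole. With $g,g'=z\pm e_1/\sqrt2\in L$, we get
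\[
\tfrac2k\,u=2P_z=P_g+P_{g'}-\omega\in M,
\]
which is impossible because $u$ is primitive. Hence $k\geq2m+1$ by \eqref{eq:m}.

Let $g$ be a point of $L$ nearest to $z$, so that $m_g=m$. Since $|w_1|,|w_2|<1$, both left-hand sides in \eqref{eq:alt} are less than $(1+\sqrt m)^2$. Thus
\[
2m+1\leq k<(1+\sqrt m)^2\leq2m+2.
\]
It follows that $k=2m+1$ and $m\leq3$.

Now \eqref{eq:alt} shows that each nearest point $g$ satisfies $-2\ps{w_i}{\pi_g}>m$ for $i=1$ or $i=2$. If two distinct nearest points $g,g'$ satisfied this with the same $i$, we would have $|\pi_g+\pi_{g'}|>m$, whereas
\[
|\pi_g+\pi_{g'}|^2=4m-k|g-g'|^2\leq2m-1\leq m^2.
\]
Therefore $z$ has at most two nearest points in $L$.

Applying some $\tau_g$, we may assume that $0$ is one of them. Then $x=kz$ is in $L$ and $|x|^2=mk$. If $n=1$ this is impossible, because none of the numbers $mk=3,10,21$ is twice a square. If $n\geq2$, for a root $h$ the inequality $|z-h|\geq|z|$ is equivalent to $2\ps xh\leq k$, with the same case of equality. By Lemma \ref{lem:roots}, two roots are nearest points of $z$. Together with $0$ this makes three nearest points, a contradiction. \qed

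\section{Contact vectors of index two}\label{sec:two}

\begin{proposition}\label{prop:two}
Let $(P,Q)$ be an admissible pair with two contact vectors of index $2$.
\begin{enumerate}
\item If $n=8$, then $[P,Q]>1$.
\item If $n\leq4$, then $[P,Q]\geq2\nu^2/(\nu+1)^2$. If equality holds, $(P,Q)$ is in the $\Gamma$-orbit of $(P^+,P^-)$.
\end{enumerate}
\end{proposition}

\begin{proof}
We keep the notations of subsection \ref{subsec:coordinates}, with $k=2$. By \eqref{eq:m}, $m=1$, so $z$ is a deep hole. By (L2), the vectors $\pi_g$ include $\pm e_1,\dots,\pm e_n$ for an orthonormal basis $(e_j)$. Set
\[
s=\tfrac12(1-|w_1|^2)>0,\qquad t=\tfrac12(1-|w_2|^2)>0.
\]
For $e=\pm e_j$, condition \eqref{eq:alt} says that $\ps{w_1}e\leq-s$ or $\ps{w_2}e\leq-t$. Neither inequality can hold for both $e_j$ and $-e_j$. So, after changing the signs of some of the $e_j$,
\[
\ps{w_1}{e_j}\geq s\quad\text{and}\quad-\ps{w_2}{e_j}\geq t\qquad(j=1,\dots,n).
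\]
Consider the vectors of $\R^{n+1}$
\[
\xi=(s,\ps{w_1}{e_1},\dots,\ps{w_1}{e_n}),\qquad \eta=(t,-\ps{w_2}{e_1},\dots,-\ps{w_2}{e_n}).
\]
Since $|w_1|^2=1-2s$ and $|w_2|^2=1-2t$, we have $|\xi|=1-s$ and $|\eta|=1-t$, and \eqref{eq:det} becomes
\[
[P,Q]=(1-s)(1-t)+\ps\xi\eta.
\]
Write $\xi=s\one+\xi'$ and $\eta=t\one+\eta'$. The coordinates of $\xi'$ and $\eta'$ are nonnegative, hence
\[
\ps{\xi'}\one\geq|\xi'|\geq|\xi|-\nu s=1-(\nu+1)s,
\]
and likewise $\ps{\eta'}\one\geq1-(\nu+1)t$. As $\ps{\xi'}{\eta'}\geq0$, we obtain
\[
\ps\xi\eta\geq\nu^2st+t\big(1-(\nu+1)s\big)+s\big(1-(\nu+1)t\big).
\]
Therefore
\begin{equation}\label{eq:key}
[P,Q]\geq1+(\nu^2-2\nu-1)\,st.
\end{equation}

If $n=8$, then $\nu=3$ and $[P,Q]\geq1+2st>1$.

If $n\leq4$, then $\nu^2-2\nu-1<0$. From $1-s=|\xi|\geq\nu s$ we get $s\leq1/(\nu+1)$, and the same bound holds for $t$. So \eqref{eq:key} gives
\[
[P,Q]\geq1+\frac{\nu^2-2\nu-1}{(\nu+1)^2}=\frac{2\nu^2}{(\nu+1)^2}.
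\]

In case of equality, $s=t=1/(\nu+1)$ and $\xi=\eta=s\one$. The affine isometries of $L$ extend to elements of $\Gamma$ fixing $\omega$, so by (L2) we may assume that $z=(1/\sqrt2,0,\dots,0)$. The $e_j$ are then the standard basis vectors up to sign and order. In the coordinates of subsection \ref{subsec:sphere},
\[
[X,u]=q+p_0,\qquad[X,v]=q-p_0,\qquad\pi(X)=(p_1,\dots,p_n).
\]
Thus $P=(1-s;s,w_1)$ and $Q=(1-s;-s,-w_1)$, where all the coordinates of $w_1$ are $\pm s$. The changes of sign of the $p_j$ belong to $\Gamma$, and one of them takes $(P,Q)$ to $(P^+,P^-)$.
\end{proof}

\section{Critical pairs, proof of Theorem \ref{thm:critical}}\label{sec:critical}

\begin{proposition}\label{prop:eutaxy}
Let $(P,Q)$ be a critical pair. There exist $\mu,\mu'\geq0$ such that $(Q+\mu P)/\Delta$ is in the convex hull of $\UU$ and $(P+\mu'Q)/\Delta$ is in the convex hull of $\VV$.
\end{proposition}

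\begin{proof}
By symmetry it is enough to deal with $\UU$, which is finite by \eqref{eq:proper}. Let $F$ be the orthogonal complement of the plane $\R P+\R Q$. The form is negative definite on $F$.

Suppose that the convex hull of $\UU$ does not meet this plane. Then its projection on $F$ does not contain $0$. So there is a $Y\in F$ with $[Y,u]>0$ for all $u\in\UU$ (take $Y=0$ if $\UU$ is empty). The vector
\[
P(t)=P+tY-\frac{t^2[Y,Y]}{2\Delta}\,Q
\]
is isotropic and $[P(t),Q]=\Delta>0$, so it is in $\CC$.

Let $S=\{X\in\NN:[Q,X]<1\}$. On $S$ we have $[P,X]=H_{P,Q}(X)\geq1$. By \eqref{eq:proper}, for small $t$, all the $X\in S$ with $[P,X]\geq2$ satisfy $[P(t),X]\geq3/2$. Only finitely many vectors of $S$ remain. Each of them satisfies $[P(t),X]>1$ for small $t>0$, since either $[P,X]>1$, or $X\in\UU$ and $[Y,X]>0$. Hence there are $t>0$ and $0<\lambda<1$ such that $[\lambda P(t),X]\geq1$ on $S$. The pair $(\lambda P(t),Q)$ is then admissible, with determinant $\lambda\Delta<\Delta$. This is impossible.

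So some convex combination $Z$ of the vectors of $\UU$ lies in $\R P+\R Q$. Since $[P,Z]=1$, we have $Z=(Q+\mu P)/\Delta$ with $\mu=[Q,Z]\geq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:critical}]
Critical pairs exist by Lemma \ref{lem:existence}. Let $(P,Q)$ be any of them. Let $\sum c_uu$ and $\sum c'_vv$ be the convex combinations given by Proposition \ref{prop:eutaxy}. Then
\begin{equation}\label{eq:mean}
\sum_{u\in\UU,\ v\in\VV}c_uc'_v\,[u,v]=\frac{[Q+\mu P,P+\mu'Q]}{\Delta^2}=\frac{1+\mu\mu'}{\Delta}\geq\frac1\Delta.
\end{equation}
If $\Delta<1$, one of the indices $[u,v]$ is therefore larger than $1$. By Theorem \ref{thm:index} it equals $2$, and Proposition \ref{prop:two} applies to $(P,Q)$.

For $n=8$, that proposition contradicts $\Delta<1$. Since $\Delta\leq1$, we get $\Delta=1$. For $n\leq4$, Lemma \ref{lem:example} gives $\Delta\leq2\nu^2/(\nu+1)^2<1$. Proposition \ref{prop:two} then gives the reverse inequality and the uniqueness.
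\end{proof}

\section{Dirichlet constants, proofs of Theorems \ref{thm:dirichlet}, \ref{thm:forms} and \ref{thm:spheres}}\label{sec:dirichlet}

For $n=4$ or $8$, we identify $\R^n$ with $A$ and $L$ with $\cO$. By Theorem \ref{thm:critical}, $\Delta=C_A^{-2}$. For nonzero $(p,q)\in\cO^2$, set
\[
X(p,q)=(|p|^2,\ \bar qp,\ |q|^2)\in\NN.
\]
Every primitive vector of $\NN$ is of this shape, by Lemma \ref{lem:factor} in the appendix. The identity $\ps{q\theta}p=\ps\theta{\bar qp}$ holds in $\HH$ and in $\OO$, and gives
\begin{equation}\label{eq:dictionary}
[P_\theta,X(p,q)]=|q\theta-p|^2,\qquad[\omega,X(p,q)]=|q|^2.
\end{equation}

\subsection{Step 1, existence of the approximations}

\begin{proof}[Proof of the first part of Theorem \ref{thm:dirichlet}]
If $R\leq\sqrt2$, take $q=1$ and use (L2). Otherwise let $C_A<C'<R$. The pair $\big((R/C')^2P_\theta,\ R^{-2}\omega\big)$ has determinant $C'^{-2}<\Delta$. So it is not admissible, and the defining inequality fails at a primitive vector. By \eqref{eq:dictionary}, there is a nonzero $(p,q)\in\cO^2$ with $|q|<R$ and $|q\theta-p|<C'/R<1$. This forces $q\neq0$. Only finitely many $(p,q)$ satisfy $|q|<R$ and $|q\theta-p|<1$, so we can let $C'$ tend to $C_A$.
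\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:forms}]
Let $T_i=(|\beta_i|^2,-\beta_i\bar\alpha_i,|\alpha_i|^2)\in\CC$. Since $\ps{p\alpha_i}{q\beta_i}=\ps{\bar qp}{\beta_i\bar\alpha_i}$ in $\HH$, we have $|\ell_i(p,q)|^2=[T_i,X(p,q)]$.

When $\alpha_1\alpha_2\neq0$, set $\theta_i=-\beta_i\alpha_i^{-1}$. Then $\ell_i(p,q)=(p-q\theta_i)\alpha_i$ and $T_i=|\alpha_i|^2P_{\theta_i}$. Hence $D=|\alpha_1||\alpha_2||\theta_1-\theta_2|$ and $[T_1,T_2]=D^2$. The last equality extends to all forms by continuity.

So the system has no nonzero solution if and only if the pair $(T_1/r_1^2,T_2/r_2^2)$ is admissible. Its determinant is $(D/r_1r_2)^2$, which is less than $\Delta$ when $r_1r_2>C_{\HH}D$. Every vector of $\CC$ comes from a linear form, so a critical pair provides a system with $r_1r_2=C_{\HH}D$ and no nonzero solution.
\end{proof}

\begin{proof}[Proof of the first part of Theorem \ref{thm:spheres}]
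We use the coordinates of subsection \ref{subsec:sphere}. By Theorem \ref{thm:critical}, $\Delta=2/C^2$. For $X=(q;p)\in\NN$, set
\[
\eps(X)=[(1;\theta),X]=\frac q2\Big|\theta-\frac pq\Big|^2,\quad\text{so that}\quad[(1;-\theta),X]=2q-\eps(X).
\]
The pair $\big(\frac{2N}{C^2}(1;\theta),\ \frac1{2N+1}(1;-\theta)\big)$ has determinant less than $\Delta$. So there is an $X\in\NN$ with
\[
\eps(X)<\frac{C^2}{2N}\quad\text{and}\quad2q<2N+1+\eps(X).
\]
The first inequality is the required approximation. If $N\geq2$, then $\eps(X)<1$ because $C^2<3$, and the second inequality gives $q\leq N$. If $N=1$, take $q=1$ and a signed standard basis vector $p$ with $\ps p\theta\geq1/\nu$. Then $|\theta-p|^2\leq2-2/\nu<C^2$, because $\nu<4$.
\end{proof}

\subsection{Step 2, optimality for almost all points}
As in the proof of \cite[Theorem 5]{Ch}, we use the ergodicity of the diagonal flow. The rays of $\CC$ form a sphere, which we equip with the Lebesgue measure.

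\begin{proposition}\label{prop:ergodic}
Let $(P_*,Q_*)$ be an admissible pair of determinant $d$. Almost every ray of $\CC$ has the following property. If $P$ is on this ray, $Q\in\CC$ and $[P,Q]>d$, then $(sP,Q/s)$ is admissible for arbitrarily large values of $s$.
\end{proposition}

\begin{proof}
Let $G\simeq\operatorname{SO}_0(1,n+1)$ be the identity component of the isometry group of $E$. For $s>0$, let $a_s\in G$ multiply $P_*$ by $s$, multiply $Q_*$ by $1/s$, and fix their orthogonal complement $F$ pointwise. The group $\Gamma_0=\Gamma\cap G$ is a lattice in $G$ by the theorem of Borel and Harish-Chandra \cite{BH}. By Moore's theorem \cite{Moo}, every closed noncompact subgroup of the simple group $G$ acts ergodically on $\Gamma_0\backslash G$. So, for almost all $g\in G$, there are $s_i\to\infty$ and $\gamma_i\in\Gamma_0$ such that $\gamma_iga_{s_i}\to1$. Since $G$ is transitive on the rays, almost every ray contains $P=gP_*$ for such a $g$.

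Let $Q\in\CC$ with $[P,Q]=d$. Then $g^{-1}Q=Q_*+Y+cP_*$ with $Y\in F$ and $c\in\R$. Hence
\[
\gamma_i\big(s_iP,\ Q/s_i\big)=\gamma_iga_{s_i}\big(P_*,\ Q_*+Y/s_i+cP_*/s_i^2\big)\longrightarrow(P_*,Q_*).
\]
By \eqref{eq:stable}, for each $t>1$ the pair $(ts_iP,tQ/s_i)$ is admissible for large $i$. This proves the proposition, because every pair of determinant larger than $d$ whose first vector is on the ray of $P$ can be written $(t\lambda P,tQ/\lambda)$ with $t>1$, $\lambda>0$ and $[P,Q]=d$.
\end{proof}

\begin{proof}[End of the proofs of Theorems \ref{thm:dirichlet} and \ref{thm:spheres}]
We apply Proposition \ref{prop:ergodic} to a critical pair. The maps sending $\theta\in A$ to the ray of $P_\theta$, and $\theta\in S^n$ to the ray of $(1;\theta)$, are diffeomorphisms onto open sets of rays. So these rays have the stated property for almost all $\theta$. Fix such a $\theta$.

For Theorem \ref{thm:dirichlet}, let $0<C'<C_A$. The pair $(P_\theta/C'^2,\omega)$ has determinant larger than $\Delta$. So $\big((R/C')^2P_\theta,R^{-2}\omega\big)$ is admissible for arbitrarily large $R$. By \eqref{eq:dictionary}, for these $R$ the inequalities $0<|q|<R$ imply $|q\theta-p|\geq C'/R$.

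For Theorem \ref{thm:spheres}, let $0<C'<C''<C$. In the same way, the pair $\big(sC''^{-2}(1;\theta),\ s^{-1}(1;-\theta)\big)$ is admissible for arbitrarily large $s$. Let $N$ be the largest integer less than $s/2$. If $X=(q;p)\in\NN$ and $q\leq N$, then $2q-\eps(X)<s$, so $\eps(X)\geq C''^2/s$. Hence, when $s$ is large,
\[
\Big|\theta-\frac pq\Big|^2\geq\frac{C''^2}{q(N+1)}>\frac{C'^2}{qN}.\qedhere
\]
\end{proof}

\section{Miscellaneous questions and comments}

\subsection{Spheres of higher dimension}
The formula of Theorem \ref{thm:spheres} does not extend to $n\geq5$. The pair $(P_0,\omega)$ is admissible in every dimension, and neither subsection \ref{subsec:sphere} (apart from Lemma \ref{lem:example}) nor Proposition \ref{prop:ergodic} needs the restriction on $n$. So the best constant for $S^n$ is at least $\sqrt2$, which exceeds $1+1/\sqrt{n+1}$ when $n\geq5$. Property (L2) fails in these dimensions, and we do not know the best constant for $S^5$.

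\subsection{Other orders and other lattices}
Proposition \ref{prop:eutaxy} and formula \eqref{eq:mean} use only the discreteness of $\NN$.
\begin{itemize}
\item Do they lead to the Dirichlet constants of the maximal orders of the other definite rational quaternion algebras?
\item Theorem \ref{thm:forms} concerns only the lattices of $\R^8$ that are modules over the Hurwitz integers. Is $\pi^4C_{\HH}^4/256$ the greatest density of all lattice packings of the product of two four dimensional balls?
\end{itemize}

\section{Appendix, integral points of the cone}

The next lemma is a form of the factorization theorem for integral quaternions and octonions. The descent that proves it without associativity is due to H. P. Rehm \cite{Re}, see also \cite{CSm}.

\begin{lemma}\label{lem:factor}
Let $n=4$ or $8$. Every primitive vector of $\NN$ equals $(|p|^2,\bar qp,|q|^2)$ for some $p,q\in\cO$.
\end{lemma}

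\begin{proof}
We argue by induction on the last coordinate $b$ of the primitive vector $X$. If $b=0$, then $X=\omega$ and we take $(p,q)=(1,0)$.

If $b>0$, by (L2) we can write $X=\tau_g(a',x',b)$ with $g\in\cO$ and $a'\leq b/2$. The vector $(b,\overline{x'},a')$ is primitive in $\NN$. By induction it equals $(|q|^2,\bar rq,|r|^2)$ with $q,r\in\cO$. Thus $(a',x',b)=(|r|^2,\bar qr,|q|^2)$. Set $p=r+qg$. Since $\bar q(qg)=|q|^2g$ and $\ps r{qg}=\ps{\bar qr}g$, we have
\[
\bar qp=x'+bg,\qquad|p|^2=a'+2\ps{x'}g+b|g|^2.
\]
This means that $X=(|p|^2,\bar qp,|q|^2)$.
\end{proof}

\end{document}
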